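\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}[1]{\|#1\|_{2,\infty}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Gap-free uniform error bound for PCA matrix denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal component analysis (PCA) denoises $n$ points in $\R^d$ by projecting them onto $r$ leading singular vectors. We bound the error of every denoised point when the clean data have rank at most $r$ and the noise has independent sub-Gaussian entries of variance $\sigma^2$. The bound requires no spectral gap, and its constant does not depend on $n,d,r,\sigma$ or the clean data. For $d\lesssim n$ it is $\sigma\sqrt{r+\log n}$ plus a weighted leverage term. Under Gaussian noise, with $\log n\le d\lesssim n$ and $r\le c\min(n,d)$, this is the exact order of the uniform error for every clean matrix. We also determine the minimax rate for bounded data at all aspect ratios and noise levels. It is attained by the best of three estimators: PCA, the raw data, and zero. As applications, we remove the non-degeneracy conditions from guarantees for piecewise linear curves and for clustering.
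\end{abstract}

\section{Introduction}

High-dimensional measurements often consist of a low-dimensional signal and a small error in each coordinate. These errors add up and can hide the geometry that clustering or manifold learning is meant to find. It is therefore common to denoise first. Since the later methods act on individual points, one wants a guarantee for each point.

We observe $Z_i=X_i+\xi_i\in\R^d$ for $i\in[n]$. The clean points $X_i$ lie in an unknown subspace of dimension at most $r$, and each coordinate of $\xi_i$ has variance $\sigma^2$. The raw observation misses $X_i$ by about $\sigma\sqrt d$. If the subspace were known, projecting onto it would reduce the largest of the $n$ errors to order $\sigma\sqrt{r+\log n}$.

\subsection{PCA for denoising}

Let $Z=X+E$ be the $n\times d$ matrices with rows $Z_i,X_i,\xi_i$. Fix $1\le r\le\min(n,d)$ with $\rank X\le r$, and write
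\[
X=U\Lambda V^T=\sum_{k\le r}\lambda_ku_kv_k^T,\qquad \lambda_1\ge\dots\ge\lambda_r\ge0 .
\]
Let $\hat P$ be the projection onto $r$ leading right singular vectors of $Z$. The PCA-denoised data are $\hat X=Z\hat P$, and their uniform error is $\err{\hat X-X}=\max_i\|\hat X_i-X_i\|$.

\subsection{Main interest and contribution}

Tong, Wang and Wang \cite{TWW} bounded the uniform error for fixed $r$, $\sigma\le1$ and $\|X_i\|\le1$, under the gap condition
\begin{equation}\label{gap}
\lambda_r>1+C\sigma(\sqrt n+\sqrt d).
\end{equation}
When $d\asymp n$ and $\lambda_r\gtrsim\sqrt n$, their bound is $O(\sigma\log n)$. Condition \eqref{gap} fails if $r$ overestimates the rank, or if even one direction of $X$ is weak. It also excludes the range $\sigma^2\sqrt{nd}\ll\lambda_r^2\ll\sigma^2n$, in which PCA is consistent. We ask what the uniform error is when nothing is assumed about the $\lambda_k$. The results are as follows.
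\begin{enumerate}
\item Theorem \ref{upper} in Section \ref{sec:unif} bounds the error of every point, for all $n,d,r,\sigma$ and $X$. One consequence is
\[
\err{\hat X-X}\lesssim\sigma\sqrt{(1+d/n)(nh+r+\log n)},
\]
where $h$ is the largest leverage score of $X$. No singular value appears here.
\item Section \ref{sec:zigzag} applies this to zigzag lines, with no condition on the directions of the segments.
\item Theorem \ref{minimax} in Section \ref{sec:lower} gives the minimax rate over bounded data with $\lambda_r\ge\lambda$, with no logarithmic loss.
\item Theorem \ref{instance} is a lower bound for PCA at each individual $X$. It matches Theorem \ref{upper} for every $X$ when $d\lesssim n$. For $d\gg n$ it matches unless some $\lambda_k^2/\sigma^2$ lies between $n$ and $C\sqrt{nd}$. We do not determine the exact order in that case.
\item Section \ref{sec:app} deduces exact cluster recovery for sub-Gaussian mixtures with no spectral condition on the centers.
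\end{enumerate}

\subsection{Related literature}

\subsubsection{Comparing with PCA literature}

Cai and Zhang \cite{CZ} found the rate $\sigma\sqrt d/\lambda_r+\sigma^2\sqrt{nd}/\lambda_r^2$ for estimating the span of $V$. Row-wise bounds for singular vectors, mostly proved by leave-one-out arguments, appear in \cite{AFWZ,CLCPC,CCFM,YW,Wang}. All of them assume a gap. When \eqref{gap} holds and $X$ is well conditioned and incoherent, this literature already improves the factor $\log n$ of \cite{TWW} to $\sqrt{\log n}$, so that improvement alone is not new here.

Without a gap, L\"offler, Zhang and Zhou \cite{LZZ} analyzed spectral clustering for Gaussian noise, using rotation invariance. Zhang and Zhou \cite{ZZ} treated sub-Gaussian noise by assuming a gap, or by selecting the rank at a gap. Liao, Tong, Wang and Xiu \cite{LTWX} allow an overestimated rank and correlated coordinates. They take $r$ bounded, $d/n\to\phi\in(0,\infty)\setminus\{1\}$, and all true components polynomially stronger than the noise. Their bounds lose a factor $n^{\varepsilon}$, as do the estimates of \cite{BKYY} near the transition of \cite{BBP}. Theorem \ref{upper} covers components above, at and below this transition, with no such loss.

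\subsubsection{Comparing with matrix denoising literature}

Classical results concern unitarily invariant losses or asymptotic overlaps \cite{DG,BN}. The closest recent row-wise result is due to Mehrotra, Tran, Vu and Zampetakis \cite{MTVZ}. They truncate the SVD at an observed gap and assume incoherence of both $U$ and $V$, and their bound carries a factor $r^{3/2}\log^4(n+d)$. Their model allows missing entries, unequal variances and approximately low rank, which we do not treat. In the model of \cite{TWW}, we obtain the factor $\sqrt{r+\log n}$ for the ordinary rank-$r$ truncation, together with matching lower bounds.

Our proof starts, as in \cite{TWW,ZZ}, by projecting the eigenvector equation onto the trailing eigenvectors of a leave-one-out matrix. The new step is to shift the eigenvalue in that equation and show that the shifted equation is stable without a gap. The stability estimate adapts the Schur complement method for local laws \cite{ESY}.

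\subsection{Notations}

The entries of $E$ are independent and centered, with variance $\sigma^2$ and $\|E_{ij}/\sigma\|_{\psi_2}\le K$. The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on $K$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $P^\perp=I-P$. The leverage score of point $i$ is $h_i=\sum_{k:\lambda_k>0}u_k(i)^2$, and $h=\max_ih_i$. We assume $n\ge2$ and put
\[
m=\min(n,d),\quad M=\max(n,d),\quad \tau=\sqrt{nd},\quad \eps=\sqrt{n/M},\quad L=r+\log n .
\]
Thus $m/\eps\le\tau\le\eps M$ and $\eps^2M=n$.

\section{Performance bounds for PCA denoising}

\subsection{Uniform bounds for PCA-denoising}\label{sec:unif}

Define
\begin{equation}\label{defs}
\kappa=1+\frac{\sigma^2d}{\lambda_r^2+\sigma^2\sqrt{nd}},\qquad
w(\lambda)=\frac{\sigma^2d\,(\lambda^2+\sigma^2n)}{(\lambda^2+\sigma^2\sqrt{nd})^2},\qquad
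b_i^2=\sum_{k\le r}w(\lambda_k)\ip{X_i}{v_k}^2 .
\end{equation}

\begin{thm}\label{upper}
Let $X$ be any matrix of rank at most $r$, and let $d\ge\log n$. With probability at least $1-Cn^{-2}$,
\begin{equation}\label{main}
\|\hat X_i-X_i\|\le C\big(\sigma\kappa\sqrt{r+\log n}+b_i\big)\qquad\text{for all }i\in[n].
\end{equation}
Moreover, $\E\err{\hat X-X}^2\lesssim\sigma^2\kappa^2L+\max_ib_i^2$. If $d<\log n$, the same holds with $d$ replaced by $\log n$ in \eqref{defs}.
\end{thm}

The factor $\kappa$ is bounded whenever $d\lesssim n$ or $\lambda_r^2\gtrsim\sigma^2d$. For $d\asymp n$ we have $w(\lambda)\asymp\min(1,\sigma^2n/\lambda^2)$. So a weak direction costs a point only its own component in that direction, and a superfluous direction contributes nothing to $b_i$.

Three special cases are worth recording. Since $\lambda^2w(\lambda)\le2\sigma^2(n+d)$ and $\kappa\le1+\sqrt{d/n}$, the theorem gives, for every $X$,
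\begin{equation}\label{lev}
\err{\hat X-X}\lesssim\sigma\sqrt{(1+d/n)(nh+r+\log n)} .
\end{equation}
If $\|X_i\|\le1$ and $\lambda_r^2\ge\sigma^2d$, then $\kappa\le2$ and
\begin{equation}\label{bounded}
\err{\hat X-X}\lesssim\sigma\sqrt{r+\log n}+\frac{\sigma\sqrt d}{\lambda_r}+\frac{\sigma^2\sqrt{nd}}{\lambda_r^2}.
\end{equation}
Finally, if $\|X_i\|\le1$, $d\lesssim n$ and $\lambda_r^2\gtrsim n/r$, then $h\lesssim r/n$. In this case, which contains the canonical setting of \cite{TWW}, the error is $O(\sigma\sqrt{r+\log n})$ for every $\sigma$ and $r$.

The usual proof would replace $\hat P$ by its leave-one-out version and show that the two are close. Without a gap, perturbation theory does not give this. We control only the action of $\hat P$ on $\xi_i$, and never compare the two projections in norm.

By scaling, we take $\sigma=1$ in the proof of Theorem \ref{upper} and its supporting results. We also take $n$ large, since otherwise the probability bound is vacuous. Two standard inequalities are used, each for $t\ge1$.
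\begin{itemize}
\item Hanson--Wright \cite{RV}: if $\xi$ has independent coordinates distributed like entries of $E$, and $A$ is a fixed real or complex matrix, then $|\xi^TA\xi-\tr A|\lesssim\sqrt t\|A\|_F+t\|A\|$ with probability at least $1-4e^{-t}$.
\item \cite[Theorem 5.39 and Remark 5.40]{Ver}: if $A\in\R^{p\times q}$ has independent isotropic rows of sub-Gaussian norm $O(1)$, then $\|A^TA-pI\|\lesssim\sqrt{p(q+t)}+q+t$ with probability at least $1-2e^{-t}$.
\end{itemize}
For $d\ge\log n$, they give an event $\mathcal A$ of probability at least $1-Cn^{-2}$ on which
\begin{equation}\label{event}
\begin{gathered}
\|E\|^2\lesssim M,\qquad \|EE^T-dI\|\lesssim\eps M,\qquad \|E^TE-nI\|\lesssim\tau\ \text{ if }d\le n,\\
\|EV\|^2\lesssim n,\qquad \|U^TE\|^2\lesssim d,\qquad \max_i\|\xi_i\|^2\lesssim d,\qquad \|E\|_F^2\ge0.9\,nd .
\end{gathered}
\end{equation}
By a union bound, we also require on $\mathcal A$ that $\|U^TE\|^2\lesssim d$ still holds when any one row of $X$ and $E$ is deleted and $U$ is replaced by an orthonormal basis of the new column space.

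Let $S=Z^TZ$ have eigenvalues $\hat\mu_1\ge\hat\mu_2\ge\dots$ and eigenvectors $\hat v_j$. Let $\hat u_j$ be the left singular vectors of $Z$, and put $\varphi(s)=\tau/(|s-M|+\tau)$.

\begin{lemma}\label{global}
For $y$ in the span of $V$, put $x=(X^TX+\tau I)y$ and
\[
\beta^2=d\|Xy\|^2+\tau^2\|y\|^2=\sum_kw(\lambda_k)\ip{x}{v_k}^2 .
\]
The following hold on $\mathcal A$.
\begin{enumerate}
\item[(a)] $\|\hat P^\perp x\|\lesssim\beta$ and $\|Z\hat P^\perp x\|\lesssim\sqrt n\,\beta$.
\item[(b)] If $\hat\mu_r\ge M/2$, then $\sum_{k\le r}\varphi(\hat\mu_k)^2\ip{x}{\hat v_k}^2\lesssim\eps^2\beta^2$.
\item[(c)] $\hat\mu_{r+1}\le M+C\tau$ and $\hat\mu_r\ge M-C\tau$. If $d>n$, then $\hat\mu_r\ge d+\lambda_r^2/2-C\tau$.
\end{enumerate}
Part (a), with $\beta^2=d\|Xy\|^2+\tau^2\|y\|^2$, also holds after one row of $X$, $E$ and $Z$ is deleted, with $n,\tau,V$ unchanged.
\end{lemma}

\begin{proof}
\textbf{Case $d\le n$.} Put $Y=U^TZ$, $F=U^TE$ and $H=E^TE-nI-F^TF$. Then
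\[
S=nI+Y^TY+H,\qquad Z^TX=Y^T(Y-F),\qquad \|H\|\lesssim\tau .
\]
Weyl's inequality gives (c), and also $\varphi(\hat\mu_j)\gtrsim1$ for $r<j\le m$. The matrix $R=\varphi(S)$ satisfies $\|R\|\le1$ and $\|R(S-nI)\|\le\tau$. Hence $\|RY^TY\|\lesssim\tau$ and $\|RY^T\|^2=\|RY^TYR\|\lesssim\tau$. Since $\|F\|^2\lesssim d\le\tau$, we get $\|RZ^TX\|\lesssim\tau$. Now $x=Z^TXy-F^TU^TXy+\tau y$, so
\[
\|Rx\|\lesssim\tau\|y\|+\sqrt d\,\|Xy\|\lesssim\beta .
\]
This proves (b) and the first part of (a). The second part follows from $\|Z\hat P^\perp\|^2=\hat\mu_{r+1}\lesssim n$.

\textbf{Case $d>n$.} Put $Y=ZV$, $F=EV$ and $H=EE^T-dI-FF^T$. Then
\begin{equation}\label{gram}
ZZ^T=dI+YY^T+H,\qquad ZE^T=dI+YF^T+H,\qquad \|H\|\lesssim\tau .
\end{equation}
The $r$-th singular value of $Y$ is at least $\lambda_r-C\sqrt n$, which gives (c). The previous argument, transposed, shows that $\varphi(\hat\mu_j)\gtrsim1$ for $r<j\le m$, and that $\|RZX^T\|\lesssim\tau$ for $R=\varphi(ZZ^T)$. Therefore
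\[
\sum_j\hat\mu_j\varphi(\hat\mu_j)^2\ip{x}{\hat v_j}^2=\|RZx\|^2=\|RZX^T(Xy)+\tau R(Xy+Ey)\|^2\lesssim n\beta^2 .
\]
This proves (b) and the second part of (a). Also $\|X\hat P^\perp\|\le\|Z\hat P^\perp\|+\|E\|\le2\|E\|\lesssim\sqrt d$, so $\|\hat P^\perp x\|\lesssim\sqrt d\|Xy\|+\tau\|y\|$.

Deleting a row preserves the bounds on $F$ and $H$ in both cases, so the proof of (a) still applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We have the orthogonal decomposition
\[
\|\hat X_i-X_i\|^2=\|\hat P^\perp X_i\|^2+\|\hat P\xi_i\|^2 .
\]
The first term is $O(b_i^2)$ by Lemma \ref{global}(a). The second is $O(\kappa^2L+b_i^2)$ by Proposition \ref{loo} below. This proves \eqref{main}.

If $d<\log n$, the upper bounds in \eqref{event} that involve $d$ or $\tau$ hold with $\log n$ in place of $d$. The case $d\le n$ of Lemma \ref{global}(a) follows with the same replacement, and $\|\hat P\xi_i\|^2\le\|\xi_i\|^2\lesssim\log n$.

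For the expectation, note that $\|\hat X-X\|\le2\|E\|$ always and $\E\|E\|^4\lesssim M^2$. By Cauchy--Schwarz, the exceptional event contributes $O(M/n)$. This is negligible if $d\le n$. If $d>n$ and $\lambda_r^2\le\tau$, then $\kappa^2\ge d/(4n)$. If $d>n$ and $\lambda_r^2>\tau$, then $\max_ib_i^2\ge\lambda_r^2w(\lambda_r)/n\ge d/(4n)$.
\end{proof}

\subsection{Leave-one-out perturbation without a gap}

\begin{prop}\label{loo}
Let $d\ge\log n$. With probability at least $1-Cn^{-2}$, we have $\|\hat P\xi_i\|^2\lesssim\kappa^2L+b_i^2$ for all $i$.
\end{prop}

The next statement takes the place of the gap condition. It is proved in Section \ref{sec:edge}.

\begin{prop}\label{edge}
There are constants $c_0,c_1,A_0>0$ such that, if $L\le c_0m$, the following holds with probability at least $1-Cn^{-2}$. For every matrix $\tilde Z$ with $\rank(\tilde Z-E)\le r+1$, the eigenvalues $\tilde\mu_1\ge\dots\ge\tilde\mu_d$ of $\tilde Z^T\tilde Z$ satisfy $\tilde\mu_{r+1}\ge M/2$ and
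\[
\sum_{j>r}\frac1{\tilde\mu_{r+1}+\eta-\tilde\mu_j}\le1-c_1\eps\qquad\text{for all }\eta\ge A_0L/\eps .
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{loo}]
Fix $i$, and write $x,\xi,z,b$ for $X_i,\xi_i,Z_i,b_i$. Put $f_k=\ip{\xi}{\hat v_k}$, so that $\|\hat P\xi\|^2=\sum_{k\le r}f_k^2$. We work on $\mathcal A$. Since $\|\xi\|^2\lesssim d$, we may assume $b^2\le d/4$. By Lemma \ref{global}(b) and $\kappa\eps\le2$, it suffices to show that $\hat\mu_r\ge M/2$ and that there are numbers $\alpha_k$ with
\begin{equation}\label{goal}
|f_k|\lesssim\kappa|\alpha_k|+\eps^{-1}\varphi(\hat\mu_k)\,|\ip{x}{\hat v_k}|\quad(k\le r),\qquad \sum_{k\le r}\alpha_k^2\lesssim L+\eps^2b^2 .
\end{equation}

\textbf{Case 1: $L\le c_0m$.} We work also on the event of Proposition \ref{edge}. Let $\tilde Z$ and $\tilde X$ be $Z$ and $X$ with row $i$ set to zero. Let $\tilde S=\tilde Z^T\tilde Z=S-zz^T$ have eigenpairs $(\tilde\mu_j,\tilde v_j)$, and let $\tilde P$ project onto the first $r$ eigenvectors. These objects are independent of $\xi$. Since $\tilde S\preceq S$, we have $M/2\le\tilde\mu_{r+1}\le M+C\tau$ and $\hat\mu_r\ge\tilde\mu_{r+1}$.

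\emph{Step 1: the signal.} Let $y=(X^TX+\tau I)^{-1}x$ and $\ell=\ip xy$. Then $\ell^2\le\|Xy\|^2\le b^2/d\le1/4$, and $(\tilde X^T\tilde X+\tau I)y=(1-\ell)x$. Apply Lemma \ref{global}(a) to the matrix with row $i$ deleted and the vector $y/(1-\ell)$. With $x'=\tilde S\tilde P^\perp x$, this gives
\begin{equation}\label{signal}
\|\tilde P^\perp x\|\lesssim b,\qquad \|x'\|\le\tilde\mu_{r+1}^{1/2}\|\tilde Z\tilde P^\perp x\|\lesssim\eps Mb .
\end{equation}

\emph{Step 2: the shifted resolvent.} For a large constant $A\ge A_0$, put
\[
\eta=A\big(L/\eps+\sqrt L\,b\big),\qquad \mu_0=\tilde\mu_{r+1}+\eta,\qquad G(\mu)=\sum_{j>r}\frac{\tilde v_j\tilde v_j^T}{\mu-\tilde\mu_j},\qquad G_0=G(\mu_0).
\]
We have $\eta\le A(c_0+\sqrt{c_0})\tau$. Once $A$ is chosen, we decrease $c_0$ so that $\eta\le\tau$. Then $M/2\le\mu_0\le M+C\tau$. Proposition \ref{edge} gives $\tr G_0\le1-c_1\eps$, and hence
\[
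\tr(\tilde SG_0)=\mu_0\tr G_0-(d-r)\le\mu_0-d+r\lesssim\eps M .
\]
From $\mu_0G_0^2=G_0+\tilde SG_0^2$ and $\|G_0\|\le1/\eta$, we conclude that $\tr G_0^2\lesssim\eps/\eta$.

\emph{Step 3: concentration.} Condition on the other rows, and put $q(\mu)=\xi^TG(\mu)\xi$. By Hanson--Wright, outside an event of probability $O(n^{-3})$,
\begin{gather}
\|\tilde P\xi\|^2\lesssim L,\qquad \eta^2\|G_0\xi\|^2\lesssim\eps\eta+L\lesssim A(L+\eps^2b^2),\label{c1}\\
q(\mu_0)\le1-c_1\eps+C\big(\sqrt{L\eps/\eta}+L/\eta\big)\le1-c_1\eps/2 ,\label{c2}
\end{gather}
provided $A$ is large. Next, $\mu G(\mu)x=\tilde P^\perp x+G(\mu)x'$, so
\[
\sup_{\mu\ge\mu_0}|\xi^TG(\mu)x|\le\frac2M\Big(|\xi^T\tilde P^\perp x|+\int_{\mu_0}^\infty|\xi^TG(\mu)^2x'|\,d\mu\Big).
\]
By the triangle inequality, the conditional $\psi_2$ norm of the bracket is $O(\|\tilde P^\perp x\|+\|x'\|/\eta)$. This is $O(\eps Mb/\eta)$ by \eqref{signal} and $\eta\le\eps M$. So, outside another event of probability $O(n^{-3})$ and for large $A$,
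\begin{equation}\label{c3}
\sup_{\mu\ge\mu_0}|\xi^TG(\mu)x|\le C\eps\sqrt L\,b/\eta\le c_1\eps/4 .
\end{equation}
The constants $C$ in \eqref{c2} and \eqref{c3} do not depend on $A$, which we now fix.

\emph{Step 4: the eigenvector equation.} For $k\le r$, put $\mu_k'=\max(\hat\mu_k,\mu_0)$ and $t_k=\mu_k'-\hat\mu_k\in[0,\eta]$. Then
\[
(\mu_k'I-\tilde S)\hat v_k=\ip z{\hat v_k}z+t_k\hat v_k .
\]
Multiply on the left by $\xi^TG(\mu_k')$, and note that $t_k=0$ unless $\mu_k'=\mu_0$. With $p_k=\xi^TG(\mu_k')z$, we obtain
\begin{equation}\label{identity}
(1-p_k)f_k=p_k\ip x{\hat v_k}+\alpha_k,\qquad \alpha_k=\ip{\tilde P\xi}{\hat v_k}+t_k\ip{G_0\xi}{\hat v_k}.
\end{equation}
Bessel's inequality and \eqref{c1} give $\sum_k\alpha_k^2\lesssim L+\eps^2b^2$.

Put $\delta_k=\mu_k'-\mu_0$. Because $\tilde\mu_j\ge0$, the function $\mu q(\mu)$ is non-increasing. So \eqref{c2} gives
\[
1-q(\mu_k')\ge\frac{\delta_k+c_1\eps\mu_0/2}{\delta_k+\mu_0}\ge\frac{c_1\eps}2 .
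\]
By \eqref{c3}, it follows that $1-p_k\ge(1-q(\mu_k'))/2$ and $|p_k|\lesssim1$. Also $|p_k|\le\|\xi\|(\|\xi\|+\|\tilde P^\perp x\|)/\delta_k\lesssim d/\delta_k$. Altogether,
\[
1-p_k\gtrsim\frac{\delta_k+\eps M}{\delta_k+M},\qquad |p_k|\lesssim\frac d{\delta_k+d},\qquad \delta_k+\tau\gtrsim|\hat\mu_k-M|+\tau ,
\]
where the last bound uses Lemma \ref{global}(c).

If $d\le n$, then $1-p_k\gtrsim1$ and $|p_k|\lesssim\tau/(\delta_k+\tau)\lesssim\varphi(\hat\mu_k)$. If $d>n$, then $\eps M=\tau$, and Lemma \ref{global}(c) gives $\delta_k+\tau\gtrsim\lambda_r^2+\tau$. Hence
\[
\frac1{1-p_k}\lesssim1+\frac d{\delta_k+\tau}\lesssim\kappa,\qquad \frac{|p_k|}{1-p_k}\lesssim\frac d{\delta_k+\tau}\lesssim\frac{\varphi(\hat\mu_k)}{\eps}.
\]
In both cases \eqref{identity} yields \eqref{goal}.

\textbf{Case 2: $L>c_0m$.} Let $C_1$ be a large constant. If $d\le n$ or $\lambda_r^2\le C_1\tau$, then $\kappa^2L\gtrsim d\gtrsim\|\xi\|^2$, and we are done. Otherwise Lemma \ref{global}(c) gives $\hat\mu_k-d\ge\lambda_r^2/4\ge\tau$ for $k\le r$. Multiply the second identity in \eqref{gram} by $\hat u_k^T$ on the left and by the coordinate vector $e_i$ on the right. Since $\hat u_k(i)=\hat\mu_k^{-1/2}\ip z{\hat v_k}$, we get
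\[
\Big(1-\frac d{\hat\mu_k}\Big)f_k=\frac d{\hat\mu_k}\ip x{\hat v_k}+\alpha_k,\qquad \alpha_k=\hat v_k^TVF^Te_i+\hat\mu_k^{-1/2}\hat u_k^THe_i .
\]
Here $\sum_k\alpha_k^2\lesssim\|F\|^2+\|H\|^2/d\lesssim n\lesssim L$. Moreover $\hat\mu_k/(\hat\mu_k-d)\lesssim\kappa$ and $d/(\hat\mu_k-d)\le2\varphi(\hat\mu_k)/\eps$. This is \eqref{goal} again. A union bound over $i$ completes the proof.
\end{proof}

\subsection{Stability at the edge of the noise spectrum}\label{sec:edge}

We need the Stieltjes transform of the noise spectrum only up to a small constant relative error. This is why no factor $n^\varepsilon$ is lost.

\begin{proof}[Proof of Proposition \ref{edge}]
We work on $\mathcal A$. Let $\nu_1\ge\nu_2\ge\dots$ be the squared singular values of $E$, extended by zeros, and let $k_0=2r+2\le4L$. From $0.9\,mM\le\sum_j\nu_j\le Ck_0M+m\nu_{k_0}$, we get $\nu_{k_0}\ge M/2$ when $c_0$ is small. Also $|\nu_j-d|\lesssim\eps M$ for $j\le n$.

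Let $\theta$ be a small constant. No constant $c$ or $C$ below depends on $\theta$, except in probability bounds. Take $c_0\le\theta^3$ and $\eta_*=L/(\theta^2\eps)$. Then
\[
\eta_*\le\theta\eps M,\qquad k_0/\eta_*\le4\theta^2\eps .
\]

\emph{Step 1: a self-consistent equation.} Consider the $O(n)$ points $\zeta=\mu+\mathrm i\eta_*$ with $\mu\in\eta_*\mathbb Z$ and $|\mu-d|\le C\eps M$. Put $\mathcal G=(\zeta I-EE^T)^{-1}$ and $g=\tr\mathcal G$. Let $\tilde E,\tilde{\mathcal G},\tilde g$ be the corresponding objects with row $i$ deleted. The Schur complement formula gives
\[
1/\mathcal G_{ii}=\zeta-\|\xi_i\|^2-\xi_i^TT\xi_i,\qquad T=\tilde E^T\tilde{\mathcal G}\tilde E .
\]
We have $\tr T=\zeta\tilde g-(n-1)$, $\|T\|\lesssim M/\eta_*$ and $\|T\|_F^2\lesssim M^2|\Im\tilde g|/\eta_*$. Interlacing gives $|g-\tilde g|\le\pi/\eta_*$. By Hanson--Wright with $t=4\log n$, with probability at least $1-Cn^{-2}$ we have, for all $i$ and all these $\zeta$,
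\[
\big|1/\mathcal G_{ii}-(\zeta-d+n-\zeta g)\big|\lesssim\sqrt{Ld}+L+M\sqrt{L|g|/\eta_*}+ML/\eta_* .
\]
Put $\gamma=g/\eps$ and $\Omega=(\zeta-d+n)/(\eps M)-\zeta\gamma/M$. Dividing by $\eps M$, we find
\begin{equation}\label{sce}
\mathcal G_{ii}=\frac{\eps}{n(\Omega+\omega_i)},\qquad \gamma=\frac1n\sum_i\frac1{\Omega+\omega_i},\qquad |\omega_i|\le C\theta\big(1+\sqrt{|\gamma|}\big).
\end{equation}
From now on, $\zeta$ is the grid point with $\nu_{k_0}\le\mu<\nu_{k_0}+\eta_*$. It satisfies $M/2\le|\zeta|\lesssim M$, $|\arg\zeta|\le2\theta$ and $|\zeta-d+n|\lesssim\eps M$.

\emph{Step 2: $|\Omega|\asymp1$.} By \eqref{sce}, some $i$ has $|\Omega+\omega_i|\le1/|\gamma|$. The definition of $\Omega$ then gives $|\gamma|/2\le C+1/|\gamma|+C\sqrt{|\gamma|}$. Hence $|\gamma|\le C$, $|\Omega|\le C$ and $|\omega_i|\le C\theta$ for all $i$.

For $j\ge k_0$, the numbers $(\zeta-\nu_j)^{-1}$ lie in one closed quadrant, so there is little cancellation in $g$:
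\[
\sum_i|\mathcal G_{ii}|\le\sum_{j\le n}\frac1{|\zeta-\nu_j|}\le\sqrt2\Big(|g|+\frac{k_0}{\eta_*}\Big)+\frac{k_0}{\eta_*}\le C\eps .
\]
So some $i$ has $|\Omega+\omega_i|\ge1/C$. For small $\theta$ this gives $|\Omega|\ge c$, and then $|\gamma-1/\Omega|\le C\theta$.

\emph{Step 3: $\Re\Omega\ge c$.} At most $2\eta_*|\Im g|\le C\theta n$ eigenvalues of $EE^T$ are within $\eta_*$ of $\mu$, and fewer than $k_0$ exceed $\mu$. So at least $n/2$ of them satisfy $\eta_*\le\mu-\nu_j\le C\eps M$. Each of these contributes at least $c/(\eps M)$ to $\Re g$. Thus $\Re g\ge cn/(\eps M)-k_0/\eta_*\ge c\eps$, and Step 2 gives $\Re\Omega\ge c$. Since $\arg\zeta$ is small, the quantity
\[
s:=\sum_{j\le d}\frac1{\zeta-\nu_j}=g+\frac{d-n}\zeta=1-\frac{\eps M\Omega}{\zeta}
\]
satisfies $\Re s\le1-c\eps$ and $|\Im s|\le C\eps$.

\emph{Step 4: return to the real axis.} For $u\ge0$ we have $(u+\eta_*/\theta)^{-1}\le(u+\theta\eta_*)/(u^2+\eta_*^2)$. Taking $u=\mu-\nu_j$ and summing,
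\[
\sum_{j=k_0}^d\frac1{\mu-\nu_j+\eta_*/\theta}\le\Re s+\frac{k_0}{\eta_*}+\theta|\Im s|\le1-c\eps .
\]
If $\rank(\tilde Z-E)\le r+1$, Weyl's inequalities give $\tilde\mu_{r+1}\ge\nu_{k_0}\ge\max(M/2,\mu-\eta_*)$ and $\tilde\mu_{j+r+1}\le\nu_j$. Let $\eta\ge2\eta_*/\theta$. In the sum of the proposition, the terms with index $j+r+1$ for $j\ge k_0$ then total at most $1-c\eps$. The other $k_0$ terms total at most $4\theta^2\eps$. This proves the claim for small $\theta$, with $A_0=2/\theta^3$.
\end{proof}

\subsection{Zigzag lines with no condition on the minimum eigenvalue}\label{sec:zigzag}

The zigzag model of \cite{TWW} samples points from a piecewise linear curve. The guarantee there goes through a lower bound on $\lambda_r$, which deteriorates when the directions of the segments are nearly dependent. Bound \eqref{lev} avoids this.

\begin{prop}
Let $t\mapsto x_t\in\R^d$ be piecewise affine on $[0,1]$, with pieces of length at least $\rho\ge72\log n/n$. Let $X_i=x_{s_i}$, where the $s_i$ are uniform on $[0,1]$ and independent of each other and of $E$. If the curve spans a subspace of dimension at most $r$, then with probability at least $1-Cn^{-2}$,
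\[
\err{\hat X-X}\lesssim\sigma\sqrt{(1+d/n)(1/\rho+r+\log n)} .
\]
\end{prop}

\begin{proof}
By Chernoff's bound, with probability at least $1-2n^{-2}$, the first and last thirds of every piece each contain at least $n\rho/6$ of the $s_i$. If $\phi$ is affine on a piece, and $s,s'$ lie in its first and last thirds, then $\phi^2\le18(\phi(s)^2+\phi(s')^2)$ on the whole piece. Apply this to $\phi(t)=\ip{x_t}a$, and sum over disjoint pairs of sample points. We get $\ip{X_i}a^2\le108\|Xa\|^2/(n\rho)$ for all $a$ and $i$. Since $h_i=\sup_{Xa\ne0}\ip{X_i}a^2/\|Xa\|^2$, the result follows from \eqref{lev}.
\end{proof}

\section{General lower bounds for matrix denoising}\label{sec:lower}

In this section the noise is Gaussian. The lower bound in \cite{TWW} shows that, in a rank-one model, the error is at least of order $\sigma$, and that $n\gtrsim d\sigma^2/\varepsilon^2$ samples are needed for error $\varepsilon$. We give the full rate over the class
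\[
\mathcal X(r,\lambda)=\{X:\ \rank X=r,\ \err X\le1,\ \lambda_r\ge\lambda\}.
\]
This class is empty if $\lambda^2>n/r$, so the range below is complete up to a constant.

\begin{thm}\label{minimax}
Let $n\ge32$, $r\le\min(d,n/4)$, $0<\lambda^2\le n/(4r)$ and $\sigma>0$. Then, with the infimum taken over all estimators,
\[
\inf_{\check X}\sup_{X\in\mathcal X(r,\lambda)}\E\err{\check X-X}\asymp
\min\Big\{1,\ \ \sigma\sqrt{d+\log n},\ \ \sigma\sqrt{r+\log n}+\frac{\sigma\sqrt d}\lambda+\frac{\sigma^2\sqrt{nd}}{\lambda^2}\Big\}.
\]
The estimators $0$, $Z$ and $\hat X$ attain the rate when the first, second and third term, respectively, is the smallest.
\end{thm}

So PCA is minimax optimal whenever any method improves on both trivial estimators by more than a constant factor.

The next result shows that Theorem \ref{upper} describes PCA at each individual $X$. For a large constant $C_2$, put $\underline w(\lambda)=w(\lambda)$ if $\lambda^2\ge C_2\sigma^2\sqrt{nd}$, and $\underline w(\lambda)=\min\{1,w(\lambda)\}$ otherwise.

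\begin{thm}\label{instance}
There are absolute constants $n_0,c>0$ such that, if $n\ge n_0$, $d\ge\log n$ and $r\le c\min(n,d)$, then for every $X$ of rank at most $r$,
\[
\E\err{\hat X-X}^2\gtrsim\sigma^2\kappa^2(r+\log n)+\max_i\sum_{k\le r}\underline w(\lambda_k)\ip{X_i}{v_k}^2 .
\]
\end{thm}

We have $w\le1+\sqrt{d/n}$ always, and $w(\lambda)\le2$ for $\lambda^2\le\sigma^2n$. Hence $w(\lambda)\asymp\underline w(\lambda)$ unless $d\gg n$ and $n<\lambda^2/\sigma^2<C_2\sqrt{nd}$. In particular, for $d\lesssim n$ and every $X$ as in Theorem \ref{instance},
\[
\E\err{\hat X-X}^2\asymp\sigma^2(r+\log n)+\max_ib_i^2 .
\]
Both theorems are proved in the appendix.

\section{Applications of uniform denoising}\label{sec:app}

The results of \cite[Section 4]{TWW} on $k$-means and graph Laplacians use the denoising step only through a bound on $\err{\hat X-X}$. Theorem \ref{upper} supplies that bound without \eqref{gap}. Here is an explicit consequence for clustering.

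\begin{prop}
Suppose that the $X_i$ take $r$ distinct values, each at least $n_{\min}$ times, at mutual distances at least
\[
D=C\sigma\sqrt{(1+d/n)(n/n_{\min}+\log n)} .
\]
With probability at least $1-Cn^{-2}$, we have $\|\hat X_i-\hat X_j\|<D/2$ exactly when $X_i=X_j$.
\end{prop}

\begin{proof}
A row that occurs at least $n_{\min}$ times has leverage at most $1/n_{\min}$, and $r\le n/n_{\min}$. For large $C$, \eqref{lev} gives $\err{\hat X-X}<D/4$.
\end{proof}

The centers may be collinear or nearly dependent, and the rank need not be tuned. In contrast, the sub-Gaussian results of \cite{ZZ} require a gap or an adaptive rank, although they give explicit constants in the error exponent.

\appendix

\section{Proof for the minimax rate}

\begin{proof}[Proof of Theorem \ref{minimax}]
\textbf{Upper bound.} The zero estimator has error at most $1$, and $\E\err E\lesssim\sigma\sqrt{d+\log n}$. Suppose the third term is the smallest. Then it is at most $1$, so $\lambda^2\ge\sigma^2d$. If $d\ge\log n$, the expectation form of \eqref{bounded} applies. If $d<\log n$, use Theorem \ref{upper} with $\log n$ in place of $d$. Here $\sigma\sqrt d/\lambda+\sigma^2\sqrt{nd}/\lambda^2\le\sigma\sqrt d$, because the third term does not exceed the second. The inequality remains true with $d$ replaced by $\log n$, so the error of $\hat X$ is $O(\sigma\sqrt{\log n})$.

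\textbf{Lower bound.} We use Fano's inequality in the following form. If $N\ge16$ distributions have pairwise Kullback--Leibler divergences at most $\frac14\log N$, then every test errs with average probability at least $1/2$. We also use that the unit sphere of $\R^p$ has a $1/2$-separated subset of size at least $e^{p/3}$. Indeed, a maximal such subset is a $1/2$-net, and a cap of radius $1/2$ has measure at most $e^{-49p/128}$.

\emph{First family.} Let each coordinate vector $e_1,\dots,e_r$ fill $\lceil\lambda^2\rceil$ rows. This uses at most $n/2$ rows. Set one of the remaining rows equal to $\delta\vartheta$, and the others to zero, where $\vartheta$ ranges over a separated subset of the unit sphere of $\operatorname{span}(e_1,\dots,e_r)$. For $\delta\le1$, this gives $N\ge(n/2)e^{r/3}$ members of $\mathcal X(r,\lambda)$. They are $\delta/2$-separated in $\err\cdot$, and their divergences are at most $2\delta^2/\sigma^2$. Taking $\delta^2=\min(1,\sigma^2\log N/8)$ shows that the minimax risk is at least
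\begin{equation}\label{lb1}
c\min\{1,\ \sigma\sqrt{r+\log n}\}.
\end{equation}
This proves the theorem if $d<\max(2r,18)$, so assume otherwise.

\emph{Second family.} Let each of $e_1,\dots,e_{r-1}$ fill $\lceil\lambda^2\rceil$ rows. Put $v=\sqrt{1-\delta^2}\,e_r+\delta\vartheta$, where $\vartheta$ ranges over a separated subset of the unit sphere of $\operatorname{span}(e_{r+1},\dots,e_d)$. Let one further row equal $v$. Let the remaining $p\ge n/4$ rows equal $\pm\lambda v/\sqrt p$, with independent uniform signs. Every such matrix lies in $\mathcal X(r,\lambda)$. Averaging over signs to reduce the information about $v$ is in the spirit of the mixture argument of \cite{CZ}.

Put $a=\lambda/(\sigma\sqrt p)$. A row with a random sign, divided by $\sigma$, has density $e^{-a^2/2}\cosh(a\ip vz)$ with respect to $N(0,I)$. The divergence between its laws under $v$ and $v'$ is therefore
\[
\psi(a)-\psi(a\ip v{v'}),\qquad\text{where }\psi(s)=\E\log\cosh(a(s+g)),\quad g\sim N(0,1).
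\]
We have $\psi'(0)=0$, $|\psi'|\le a$ and $|\psi''|\le a^2$. So this divergence is at most $\min(a^2,a^4)\|v-v'\|^2/2$. Adding the row equal to $v$, the total divergence is at most $2\delta^2J$, where
\[
J=\frac1{\sigma^2}+\min\Big\{\frac{\lambda^2}{\sigma^2},\ \frac{4\lambda^4}{n\sigma^4}\Big\}.
\]
Take $\delta^2=\min\{1,(d-r)/(24J)\}$. An estimator of $X$ contains an estimator of $v$, and the vectors $v$ are $\delta/2$-separated. So the minimax risk is at least
\begin{equation}\label{lb2}
c\min\Big\{1,\ \sigma\sqrt d,\ \frac{\sigma\sqrt d}\lambda+\frac{\sigma^2\sqrt{nd}}{\lambda^2}\Big\}.
\end{equation}
The sum of \eqref{lb1} and \eqref{lb2} dominates the claimed rate up to a constant.
\end{proof}

\section{Proof for the lower bound at each matrix}

Take $\sigma=1$. Put $\Delta=\hat X-X$, and let $\hat Q$ project onto the $r$ leading left singular vectors of $Z$. Both $U$ and $V$ have $r$ columns, even if some $\lambda_k$ vanish. The next lemma combines equivariance with the Cram\'er--Rao inequality, an approach related to that of Wahl \cite{Wahl}.

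\begin{lemma}\label{cr}
If $r\le m/4$, then for every $k\le r$,
\[
\E\|\hat P^\perp v_k\|^2\gtrsim\min\Big\{1,\frac{d(\lambda_k^2+n)}{\lambda_k^4}\Big\},\qquad
\E\|\hat Q^\perp u_k\|^2\gtrsim\min\Big\{1,\frac{n(\lambda_k^2+d)}{\lambda_k^4}\Big\}.
\]
\end{lemma}

\begin{proof}
By transposition, it suffices to prove the first bound. We may assume $\E\|\hat P^\perp v_k\|^2\le1/3$. The law of $\hat P$ does not change if $u_k$ is replaced by a uniform unit vector $u$ in the orthogonal complement of the other $u_j$. This complement has dimension $p=n-r+1$.

Fix a unit vector $e$ orthogonal to $V$. By symmetry, $\E\,e^T\hat Pe\le r/(d-r)\le1/3$. Replace $v_k$ in $X$ by $v_k\cos t+e\sin t$, and differentiate $\E\,v_k^T\hat Pe$ at $t=0$. We can do this by equivariance of $\hat P$, or by differentiating the Gaussian density. Equating the two results gives
\[
\tfrac13\le\E\big(v_k^T\hat Pv_k-e^T\hat Pe\big)=\lambda_k\E\big[(v_k^T\hat Pe)\,\bar u^TZe\big],\qquad \bar u=\E[u\mid Z].
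\]
The posterior density of $u$ on the sphere is proportional to $\exp(\lambda_ku^TZv_k)$. So $\bar u$ is independent of $Ze\sim N(0,I)$, and Cauchy--Schwarz gives $\E(v_k^T\hat Pe)^2\ge1/(9J)$ with $J=\lambda_k^2\E\|\bar u\|^2$.

For a coordinate $u_1$ of a uniform point on the sphere of $\R^p$, integration by parts gives
\[
\E\,u_1e^{su_1}=\frac s{p-1}\E(1-u_1^2)e^{su_1}\le\frac s{p-1}\E e^{su_1}\qquad(s\ge0).
\]
The projection of $Zv_k$ onto the complement has mean square $\lambda_k^2+p$. Hence
\[
J\le\lambda_k^2\min\Big\{1,\frac{\lambda_k^2(\lambda_k^2+p)}{(p-1)^2}\Big\}\lesssim\frac{\lambda_k^4}{\lambda_k^2+n}.
\]
Finally, sum over an orthonormal basis of the complement of $V$, and use $\sum_e(v_k^T\hat Pe)^2\le\|\hat P^\perp v_k\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{instance}]
We first bound $\hat\mu_r$ from below. The trace argument at the start of the proof of Proposition \ref{edge} gives $\hat\mu_r\ge\nu_{2r}\ge M/2$ with probability at least $1-Ce^{-cM}$. Also $\hat\mu_r^{1/2}\ge\lambda_r-\|E\|$. With $N=M+\lambda_r^2$, it follows that
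\begin{equation}\label{mur}
\mathbb P(\hat\mu_r<cN)\le Ce^{-cN}.
\end{equation}
We now treat the three terms separately.

\textbf{The leverage term.} Reflecting in $u_k$ on the left and in $v_k$ on the right fixes $X$. So each $u_k$ is an eigenvector of $\E\Delta\Delta^T$, and
\[
\E\|\Delta_i\|^2\ge\sum_ku_k(i)^2\,\E\|u_k^T\Delta\|^2 .
\]
Since $\ip{X_i}{v_k}=\lambda_ku_k(i)$, it suffices to show that $\E\|u_k^T\Delta\|^2\gtrsim\lambda_k^2\underline w(\lambda_k)$. We have the orthogonal decomposition $u_k^T\Delta=u_k^TE\hat P-\lambda_kv_k^T\hat P^\perp$. So Lemma \ref{cr} gives the lower bound $c\lambda_k^2\min\{1,w(\lambda_k)\}$. This is enough unless $C_2\tau\le\lambda_k^2\le d/16$, because $w(\lambda)\le17$ when $\lambda^2\ge\max(\tau,d/16)$.

In the remaining range, $d>n$ and $w(\lambda_k)\le2d/\lambda_k^2$. We have $Z\hat P^\perp v_k=\hat Q^\perp(\lambda_ku_k+Ev_k)$. By Lemma \ref{global}(a) with $x=v_k$, on $\mathcal A$,
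\[
\|\hat Q^\perp u_k\|\lesssim\tau/\lambda_k^2\le1/C_2 .
\]
For large $C_2$, we get $\|u_k^T\hat X\|^2\ge\hat\mu_r\|\hat Qu_k\|^2\ge d/4$ with probability at least $1/2$. Then $\|u_k^T\Delta\|\ge\sqrt d/2-\lambda_k\ge\sqrt d/4$, as required.

\textbf{The term $\kappa^2r$.} Since $\hat X$ is a best rank-$r$ approximation, $\|Z-\hat X\|_F\le\|Z-ZVV^T\|_F$. Expanding gives $2\ip E\Delta\ge\|EV\|_F^2$. In the same way, $2\ip E\Delta\ge\|U^TE\|_F^2$. As $\rank\Delta\le2r$, we have $\ip E\Delta\le\sqrt{2r}\|E\|\|\Delta\|_F$. Taking expectations, $rM\lesssim(rM\,\E\|\Delta\|_F^2)^{1/2}$. Hence $\E\err\Delta^2\gtrsim rM/n\gtrsim\kappa^2r$.

\textbf{The term $\kappa^2\log n$.} Let $\Pi=I-UU^T$. The ranges of $\hat Q$ and $U$ have equal dimension, so
\[
\|\Pi\Delta\|^2=\|\Pi\hat X\|^2\ge\hat\mu_r\|\Pi\hat Q\|^2\ge\hat\mu_r\|\hat Q^\perp u_r\|^2 .
\]
The lower bound for $\E\|\hat Q^\perp u_r\|^2$ in Lemma \ref{cr} is at least $cn/N$, which dominates the probability in \eqref{mur}. Therefore
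\[
\E\|\Pi\Delta\|^2\gtrsim N\min\{1,n(\lambda_r^2+d)/\lambda_r^4\}\gtrsim n\kappa^2 .
\]
Let $O$ be an independent Haar orthogonal matrix that fixes the columns of $U$. Then $O\Delta$ has the law of $\Delta$. If $a$ is a leading right singular vector of $\Pi\Delta$, then $O\Delta a=UU^T\Delta a+\|\Pi\Delta\|\vartheta$. Here $\vartheta$ is uniform on the unit sphere of the range of $\Pi$, and independent of $\Delta$. By symmetry and convexity, with $g\sim N(0,I_n)$,
\[
\E\err\Delta^2\ge\E\|\Pi\Delta\|^2\;\E\|\vartheta\|_\infty^2=\E\|\Pi\Delta\|^2\;\frac{\E\|\Pi g\|_\infty^2}{n-r}.
\]
At least $n/2$ indices have $\Pi_{ii}\ge1/2$, and each row of $\Pi$ has at most $16$ entries of modulus at least $1/4$. So there are at least $n/32$ indices with pairwise distances $\|\Pi(e_i-e_j)\|^2\ge1/2$. Sudakov's minoration gives $\E\|\Pi g\|_\infty^2\gtrsim\log n$, which completes the proof.
\end{proof}

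\end{document}
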